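\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Int}[1]{\mathsf{Int}_{#1}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\mdim}{\mathsf{dim}}

\title[Colourings and lengths of interval orders]{Colourings and interval lengths of the posets encoded by upper triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper treats two extremal problems for interval orders, the posets encoded by upper triangular matrices with no zero row or column.
The largest chromatic number of the diagram of an interval order of height at most $h$ is shown to be exactly $1+\lceil\log_2h\rceil$ for almost all $h$.
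This follows from the asymptotic form of a conjecture of Felsner and Trotter on sequences of sets, which we prove.
Every interval order with $n$ elements is shown to have a representation with at most $(7n+26)/20$ different lengths.
Fishburn proved a bound of about $n/2$ and conjectured $(n+2)/3$.
The exact forms of both conjectures remain open.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Int{n}$ denote the set of upper triangular square matrices over the non-negative integers that have no zero row, no zero column, and total sum $n$.
A matrix $A\in\Int{n}$ defines a poset with $A_{i,j}$ elements of \emph{type} $(i,j)$.
An element of type $(i,j)$ lies below an element of type $(i',j')$ when $j<i'$.
For example,
$$\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}\in\Int{4}$$
defines a chain of three elements together with an isolated element.
The posets obtained in this way are the \emph{interval orders}, and each unlabelled interval order comes from exactly one matrix \cite{F85}.
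Dukes and Parviainen \cite{DP} gave a bijection from $\Int{n}$ to the ascent sequences of \cite{bcdk}.
If it sends $A$ to $x$, then the number of rows $\mdim(A)$ equals $\asc(x)+1$, where $\asc(x)$ is the number of ascents of $x$.

We write $[n]=\{1,\ldots,n\}$.
The \emph{height} of a poset is the number of elements in a longest chain.
Its \emph{diagram} is the graph in which $x$ and $y$ are adjacent when one covers the other.
Let $\chi_h$ be the largest chromatic number of the diagram of an interval order of height at most $h$.

Felsner and Trotter \cite{FT} proved that $\chi_h\le 2+\lceil\log_2h\rceil$, and that $1+\lceil\log_2h\rceil$ colours may be needed.
Their tool was the following notion.
An \emph{$\alpha$-sequence} is a sequence of sets $(C_1,\ldots,C_h)$ such that
$$C_j\not\subseteq C_{i-1}\cup C_i\qquad\mbox{for all }0\le i<j\le h,$$
where $C_{-1}=C_0=\emptyset$.
Let $\alpha(n)$ be the greatest length of an $\alpha$-sequence of subsets of $[n]$.
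They showed that
$$2^{n-2}+\lfloor(n-1)/2\rfloor\le\alpha(n)\le 2^{n-1}+\lfloor(n-1)/2\rfloor,$$
and conjectured that the upper bound is attained.
The conjecture is often stated in terms of an order preserving Hamiltonian path in the subset lattice; see Trotter \cite{T97} and Bir\'o and Howard \cite{BH}.
Every earlier construction known to us misses the upper bound by a constant factor.
Our main result removes this factor.

\begin{theorem}\label{thm:alpha}
We have $\alpha(n)=2^{n-1}+O(2^{59n/60})$.
Consequently $\chi_h=1+\lceil\log_2h\rceil$ for all but $O(H^{59/60})$ of the integers $h\in[H]$.
\end{theorem}

A \emph{drawing} of $A\in\Int{n}$ assigns a real interval $[l(x),r(x)]$ to each element $x$, so that $x$ lies below $y$ if and only if $r(x)<l(y)$.
Let $\len(A)$ be the least number of different lengths in a drawing of $A$.
We allow length zero. This changes nothing, since all right ends may be moved to the right by the same small amount.

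The study of $\len(A)$ was proposed by Graham; see \cite{BKL,KOS} for its history.
Fishburn \cite{F85} proved that about $n/2$ lengths always suffice.
He conjectured that $\len(A)\le(n+2)/3$, which would be sharp.
Francis et al.\ \cite{FMOS} verified this for trivially perfect orders and for split orders.
Our second result comes within a factor $21/20$ of the conjecture for large $n$.

\begin{theorem}\label{thm:len}
If $A\in\Int{n}$ then $\len(A)\le(7n+26)/20$.
\end{theorem}

We do not prove either conjecture in its exact form.

In Section \ref{sec:col} we recall how colourings are related to $\alpha$-sequences.
In Section \ref{sec:alpha} we construct long $\alpha$-sequences and prove Theorem \ref{th:last}, from which Theorem \ref{thm:alpha} follows.
Section \ref{sec:len} contains the proof of Theorem \ref{thm:len}, and also locates the matrices for which Fishburn's conjecture could still fail.
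Section \ref{sec:Q} states what is left open.

\section{Colourings and sequences of sets}\label{sec:col}
The two lemmas in this section are due to Felsner and Trotter \cite{FT,T97}.
We include proofs to keep the paper self-contained.

\begin{example}
The sequence $(\{1\},\{2\},\{3\},\{1,3\},\{1,2,3\})$ is an $\alpha$-sequence, so $\alpha(3)\ge5$.
The next lemma shows that three colours suffice for the diagram of every interval order of height at most five.
\end{example}

\begin{lemma}\label{lem:equiv}
For $h,k\ge1$ we have $\chi_h\le k$ if and only if $h\le\alpha(k)$.
\end{lemma}

\begin{proof}
Suppose first that $(C_1,\ldots,C_h)$ is an $\alpha$-sequence of subsets of $[k]$, and consider a matrix whose poset has height at most $h$.
Set $p_0=0$.
Among the elements of type $(i,j)$ with $i>p_t$, if there are any, let $x_{t+1}$ be one with the least $j$, and call this least value $p_{t+1}$.
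The elements $x_1,x_2,\ldots$ form a chain, so there are at most $h$ of them.

Let $x$ have type $(i,j)$.
If $t$ is the largest index with $p_t<i$, then $p_{t+1}$ exists and $i\le p_{t+1}\le j$.
We may therefore let $a(x)$ and $b(x)$ be the least and the greatest $t$ such that $i\le p_t\le j$.
Give $x$ a colour from the non-empty set
$$C_{b(x)}\setminus\bigl(C_{a(x)-2}\cup C_{a(x)-1}\bigr).$$
If $y$ covers $x$ then $a(y)>b(x)$.
Also $a(y)\le b(x)+2$, since otherwise $x_{b(x)+2}$ lies strictly between $x$ and $y$.
Thus $C_{b(x)}$ contains the colour of $x$ but not the colour of $y$, and the colouring is proper.

Conversely, suppose that $\chi_h\le k$ and fix an integer $L>2^{kh}$.
Take all intervals $[i,j]$ with integer ends such that $0\le i$, $i+L\le j$ and $j\le(h+1)L$.
At most $h$ of them are pairwise disjoint, so the diagram of the order they define has a proper colouring with colours from $[k]$.
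Note that $[i',j']$ covers $[i,j]$ whenever $1\le i'-j\le L+1$.

Let $E_p$ be the set of colours of the intervals with right end $p$.
By the pigeonhole principle there are $0\le s<s'<L$ such that $E_{tL+s}=E_{tL+s'}$ for all $t\in[h]$.
Call this set $C_t$.
For $0\le t<u\le h$, the colour of the interval $[tL+s+1,\,uL+s']$ belongs to $C_u$.
This interval covers every interval that ends at $tL+s$ or at $(t-1)L+s'$, so its colour is not in $C_{t-1}\cup C_t$.
Hence $(C_1,\ldots,C_h)$ is an $\alpha$-sequence.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\alpha(n)\le 2^{n-1}+(n-1)/2$.
\end{lemma}

\begin{proof}
Let $(C_1,\ldots,C_h)$ be an $\alpha$-sequence of subsets of $[n]$ and set $d_i=|C_{i-1}\setminus C_i|$.
There are $2^{d_i}\ge1+d_i$ sets $S$ with $C_i\subseteq S\subseteq C_{i-1}\cup C_i$.
These sets are non-empty, and no set arises for two values of $i$.
Since $C_i\not\subseteq C_{i-1}$, we have $|C_i|\ge|C_{i-1}|-d_i+1$, and so $d_1+\cdots+d_h\ge h-n$.
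It follows that $2^n-1\ge2h-n$.
\end{proof}

\section{Long $\alpha$-sequences}\label{sec:alpha}
The construction has two parts.
We first arrange the subsets of $[m]$ in rows, each of which behaves like an $\alpha$-sequence.
We then join many copies of these rows at a small cost.

\subsection{The rows}
The paths in the next lemma are those from which Savage and Winkler \cite{SW} built their monotone Gray codes.
They traverse every second path backwards.
We keep all the paths in their original direction, because we need property (iii).

\begin{lemma}\label{lem:rows}
For $m\ge1$, the subsets of $[m]$ can be written in rows
$$T_{k,1},\;S_{k,1},\;T_{k,2},\;S_{k,2},\;\ldots,\;T_{k,v_k},\;S_{k,v_k}\qquad(0\le k\le m-1),$$
where $v_k=\binom{m-1}{k}$, $|S_{k,i}|=k$ and $|T_{k,i}|=k+1$, so that the following hold.
\begin{enumerate}
\item[(i)] Every subset of $[m]$ appears exactly once.
\item[(ii)] $S_{k,i}\subset T_{k,i}$ for all $i$, and $S_{k,i-1}\subset T_{k,i}$ for $i\ge2$.
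\item[(iii)] $S_{k,j}\not\subset T_{k,i}$ for $j>i$.
\item[(iv)] The first entries of the rows form a chain, and so do the last entries.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$.
For $m=1$ the only row is $\{1\},\emptyset$.

Suppose that the rows for $m$ are given.
For $1\le k\le m-1$, the first entry of row $k-1$ and the last entry of row $k$ both have $k$ elements.
By (iv), there is a single permutation $\pi$ of $[m]$ that sends the former to the latter for every such $k$.
Define the new row $k$ to be the old row $k$, followed by the image of the old row $k-1$ under the map
$$X\mapsto\pi(X)\cup\{m+1\}.$$
The first part is empty when $k=m$, and the second part is empty when $k=0$.

Property (i) and the value of $v_k$ are immediate.
Property (ii) holds inside each part, and it holds where the parts meet by the choice of $\pi$.
Property (iii) holds inside each part, and no set of the second part is contained in a set of the first, since only the second part uses $m+1$.
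The new first entries are the old first entries together with $[m+1]$.
The new last entries are $\emptyset$ together with the images of the old last entries.
This proves (iv).
\end{proof}

\begin{example}
We write $13$ for $\{1,3\}$, and so on.
The rows for $m=3$ and $m=4$ are
$$\begin{array}{c|l|l}
k&m=3&m=4\\ \hline
0&1,\ \emptyset&1,\ \emptyset\\
1&12,\ 2,\ 23,\ 3&12,\ 2,\ 23,\ 3,\ 34,\ 4\\
2&123,\ 13&123,\ 13,\ 134,\ 14,\ 124,\ 24\\
3&&1234,\ 234
\end{array}$$
The permutation used to pass from $m=3$ to $m=4$ sends $1,2,3$ to $3,1,2$.
\end{example}

\subsection{Joining the rows}
There are $2^{m-1}$ sets $S_{k,i}$, but we cannot simply list them row after row.
The union of the end of one row and the start of the next is large, and may contain sets that come later.
Instead we will pass from a set $E$ to a set $F$ by way of $E\cap F$, marked with a set $J$ of new elements.
Each row is used once for every proper subset of $J$, so only a fraction $2^{-|J|}$ of all sets is reserved for these passages.

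Let $n$ be large and define
$$d=\lfloor n/60\rfloor,\qquad m=n-d,\qquad q=2^d-1,\qquad M=\lceil1.95^m\rceil.$$
Since $m\ge59d$, we have $q<2^{m/59}<1.012^m$.
Let $J=[n]\setminus[m]$, and list the proper subsets of $J$ as $U_1,\ldots,U_q$ in order of weakly increasing size.

Call row $k$ of Lemma \ref{lem:rows} \emph{usable} if $k\le3m/5$ and $v_k\ge2qM$.
For each usable row $k$ and each $p\in[q]$ we will choose integers $a(k,p)$ and $b(k,p)$ with
\begin{equation}\label{eq:windows}
\begin{split}
(p-1)M&<a(k,p)\le pM,\\
v_k-pM&<b(k,p)\le v_k-(p-1)M.
\end{split}
\end{equation}
Thus $a(k,p)<b(k,p)$.
As $p$ increases, $a(k,p)$ strictly increases and $b(k,p)$ strictly decreases.
We now form a sequence $\mathcal C$ in two steps.
\begin{enumerate}
\item[(\textsf{Run})] The \emph{run} $(k,p)$ consists of the sets $S_{k,i}\cup U_p$ for $a(k,p)\le i\le b(k,p)$, in order of increasing $i$.
List all the runs in lexicographic order of $(k,p)$.
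\item[(\textsf{Link})] Whenever run $(k,p)$ is immediately followed by run $(k',p')$, let $E=S_{k,b(k,p)}$ and $F=S_{k',a(k',p')}$.
Insert the \emph{link} $(E\cap F)\cup J$ between the two runs.
We call $E$ and $F$ the \emph{ends} of this link.
\end{enumerate}

\begin{lemma}\label{lem:choice}
For large $n$, the integers in \eqref{eq:windows} can be chosen so that, for every link with ends $E$ and $F$, the set $E\cap F$ is not contained in an end of any earlier link.
\end{lemma}

\begin{proof}
We treat the links in order.
Each of the integers belongs to at most one link, so there are $M^2$ possible pairs $(E,F)$ for the current link.

Let $G$ be an end of an earlier link, so that $|G|\le3m/5$.
The number of pairs $(E,F)$ of subsets of $[m]$ with $E\cap F\subseteq G$ is
$$4^{|G|}\,3^{m-|G|}\le\bigl(4^{3/5}\,3^{2/5}\bigr)^m<3.57^m.$$
There are fewer than $2mq$ such sets $G$.
The number of excluded pairs is therefore less than $2m(1.012\cdot3.57)^m<2m\cdot3.62^m$.
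For large $n$ this is less than $3.8^m<M^2$.
\end{proof}

\begin{lemma}\label{lem:valid}
With the choices of Lemma \ref{lem:choice}, $\mathcal C$ is an $\alpha$-sequence.
\end{lemma}

\begin{proof}
Row $0$ is not usable, so every term is non-empty.
We must show that no term is contained in the union of an earlier term $C$ and its predecessor.
There are three cases for $C$.

Assume first that $C=S_{k,i}\cup U_p$ belongs to a run and does not immediately follow a link.
By Lemma \ref{lem:rows}(ii), the union is contained in $T_{k,i}\cup U_p$.
This set contains no link, because $U_p\ne J$.
Suppose that it contains a later term $S_{k',i'}\cup U_{p'}$.
Then $k'\in\{k,k+1\}$.
If $k'=k+1$ then $S_{k',i'}=T_{k,i}$, which contradicts Lemma \ref{lem:rows}(i).
If $k'=k$ and $p'>p$ then $U_{p'}\not\subseteq U_p$.
If $k'=k$ and $p'=p$ then $i'>i$, which contradicts Lemma \ref{lem:rows}(iii).

Assume next that $C$ is the link that follows run $(k,p)$.
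The union is then $S_{k,b(k,p)}\cup J$.
It contains no later link, by Lemma \ref{lem:choice}.
If it contains a later term $S_{k',i'}\cup U_{p'}$, then $k'=k$ and $i'=b(k,p)$.
This is impossible, since $p'>p$ and so $i'\le b(k,p')<b(k,p)$.

Finally, assume that $C$ is the first term of run $(k,p)$ and follows a link.
The union is then $S_{k,a(k,p)}\cup J$.
Again it contains no later link, by Lemma \ref{lem:choice}.
A later term $S_{k',i'}\cup U_{p'}$ contained in it would have $k'=k$ and $i'=a(k,p)$.
But all later terms that come from row $k$ have $i'>a(k,p)$.
\end{proof}

\begin{theorem}\label{th:last}
The length of $\mathcal C$ is at least $2^{n-1}-O(2^{59n/60})$.
\end{theorem}

\begin{proof}
Fix $p\in[q]$, and count the sets $S_{k,i}$ for which $S_{k,i}\cup U_p$ is not in a run.
By Hoeffding's inequality, the rows with $k>3m/5$ contain at most
$$\sum_{k>3m/5}\binom mk\le2^me^{-m/50}$$
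sets $S_{k,i}$.
Every other row, usable or not, loses at most $2qM$ of them.
The length of $\mathcal C$ is therefore at least
$$q\bigl(2^{m-1}-2^me^{-m/50}-2mqM\bigr)\ge2^{n-1}-2^n\bigl(2^{-d}+e^{-m/50}+4m\cdot0.9867^m\bigr).$$
Here we have used $q+1=2^{n-m}$, $M\le2\cdot1.95^m$ and $1.012\cdot0.975=0.9867$.
Since $d>n/60-1$ and $m\ge59n/60$, each of the three terms in the last bracket is $O(2^{-n/60})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
The estimate for $\alpha(n)$ follows from Lemma \ref{lem:upper}, Lemma \ref{lem:valid} and Theorem \ref{th:last}.

Now let $2^{k-2}<h\le2^{k-1}$, so that $k=1+\lceil\log_2h\rceil$.
By Lemma \ref{lem:equiv}, $\chi_h=k$ whenever $\alpha(k-1)<h\le\alpha(k)$.
This fails for only $O(2^{59k/60})$ values of $h$ in the given range.
Summing over $k\le2+\log_2H$ completes the proof.
\end{proof}

\section{Interval lengths}\label{sec:len}
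In this section we give two ways of drawing a matrix, and then apply them to several of its submatrices at once.
Throughout, $A\in\Int{n}$ and $m=\mdim(A)$.
The \emph{class} of an element of type $(i,j)$ is $\lceil(j-i)/2\rceil$.

The first lemma shows that about $m/2$ lengths suffice.
We do not claim this bound as new (compare \cite{F85}); what we need is the length given to each element.

\begin{lemma}\label{lem:even}
There is a drawing of $A$ in which the length of every element is twice its class.
\end{lemma}

\begin{proof}
Fix $0<\eta<1/(2m)$.
Draw an element of type $(i,j)$ as
$$\begin{cases}
[i,\,j]&\mbox{if $j-i$ is even,}\\
[i-\frac12+\eta i,\ j+\frac12+\eta i]&\mbox{if $j-i$ is odd.}
\end{cases}$$
Let $x$ and $y$ have types $(i,j)$ and $(i',j')$.
If $j\ge i'$ then $r(x)\ge j\ge i'\ge l(y)$.

Now let $j<i'$.
We always have $j\le r(x)<j+1$ and $i'-1<l(y)\le i'$.
If $j-i$ is even then $r(x)=j<l(y)$.
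If $j'-i'$ is even then $r(x)<i'=l(y)$.
If both differences are odd, then
$$l(y)-r(x)=(i'-j-1)+\eta(i'-i)>0.\qedhere$$
\end{proof}

\begin{example}
For the matrix
$$\begin{pmatrix}1&1&0&1\\0&0&1&0\\0&0&0&1\\0&0&0&1\end{pmatrix}$$
and $\eta=1/10$, the lemma gives the intervals
$$[1,1],\quad[4,4],\quad[0.6,\,2.6],\quad[1.7,\,3.7],\quad[2.8,\,4.8],\quad[0.6,\,4.6].$$
Without the shifts $\eta i$, the intervals of types $(1,2)$ and $(3,4)$ would touch.
\end{example}

For $1\le a\le b\le m$, let $K(a,b)$ be the number of different classes among the elements of type $(i,j)$ with $a\le i\le j\le b$.

\begin{lemma}\label{lem:grow}
For all $1\le a\le b\le m$ we have
$$\len(A)\le K(a,b)+\max(a-1,\,m-b).$$
\end{lemma}

\begin{proof}
For an element of type $(i,j)$, say that its left end has \emph{index} $i$ and its right end has index $j$.
A \emph{partial drawing} on a range of indices places all ends whose indices lie in that range.
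It must do this so that a right end is strictly to the left of a left end exactly when it has the smaller index.
Call an element \emph{complete} if both of its ends are placed.

Lemma \ref{lem:even} gives a partial drawing on $\{a,\ldots,b\}$ whose complete elements have $K(a,b)$ lengths.
It suffices to extend any partial drawing on $\{a,\ldots,b\}$ to one on $\{a-1,\ldots,b+1\}$ using at most one new length.
(There are no ends of index less than $1$ or greater than $m$.)

Choose $X>0$ so that all placed ends lie in the open interval $(-X,X)$.
Put the right ends of index $a-1$ at $-X$, and the left ends of index $b+1$ at $X$.
The conditions for a partial drawing then hold if the left ends of index $a-1$ are put anywhere in $(-\infty,-X]$, and the right ends of index $b+1$ anywhere in $[X,\infty)$.
We use this freedom as follows.
\begin{enumerate}
\item[(a)] For an element $x$ of type $(a-1,j)$ with $j\le b$, set $l(x)=r(x)-4X$.
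\item[(b)] For an element $x$ of type $(i,b+1)$ with $i\ge a$, set $r(x)=l(x)+4X$.
\item[(c)] Draw an element of type $(a-1,b+1)$ as $[-2X,2X]$.
\end{enumerate}
Put any remaining ends of index $a-1$ at $-X$, and any remaining ends of index $b+1$ at $X$.
Every newly complete element has length $4X$.
\end{proof}

The next lemma shows that a matrix needing many lengths has many elements passing over its middle.

\begin{lemma}\label{lem:count}
Let $k=\len(A)$ and $R=\lfloor m/2\rfloor$.
For every integer $p\ge1$,
$$n\ge3R-\lceil R/2^p\rceil-p(R+1-k).$$
\end{lemma}

\begin{proof}
Let $c=m-R$, and call an element of type $(i,j)$ \emph{central} if $i\le c<j$.
Let $w$ be the number of central elements.
The first $c$ columns of $A$ account for at least $c$ elements, and the last $m-c$ rows account for at least $m-c$ others.
None of these is central, so
\begin{equation}\label{eq:width}
n\ge m+w\ge2R+w.
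\end{equation}

For $0\le r\le R$, apply Lemma \ref{lem:grow} with $a=\max(1,c-r)$ and $b=c+r$.
Then $\max(a-1,m-b)=R-r$.
An element with $a\le i\le j\le b$ has class at most $r$.
If it is not central then $j-i\le r$, and its class is at most $\lceil r/2\rceil$.
Let $w_r$ be the number of central elements whose class is greater than $\lceil r/2\rceil$ and at most $r$.
We obtain
$$k\le1+\lceil r/2\rceil+w_r+R-r,$$
that is,
$$w_r\ge r-\lceil r/2\rceil-(R+1-k).$$
Add these inequalities for $r=\lceil R/2^t\rceil$, where $t=0,\ldots,p-1$.
The corresponding ranges of classes are disjoint, and the sum telescopes to
$$w\ge R-\lceil R/2^p\rceil-p(R+1-k).$$
The result now follows from \eqref{eq:width}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:len}]
Taking $p=3$ and $p=2$ in Lemma \ref{lem:count} gives
\begin{align}
n&\ge3k-3-\tfrac18(R+7),\label{eq:three}\\
n&\ge2k-2+\tfrac34(R-1).\label{eq:two}
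\end{align}
Six times \eqref{eq:three} plus \eqref{eq:two} is $7n\ge20k-26$.
\end{proof}

The same estimates give Fishburn's exact bound outside a range of dimensions.

\begin{corollary}\label{cor:range}
Let $A\in\Int{n}$ correspond to the ascent sequence $x$.
Then $\len(A)\le(n+2)/3$ unless
$$\tfrac23(n-1)<\asc(x)+1<\tfrac89n+5.$$
In particular, Fishburn's bound holds for a proportion $1-o(1)$ of the matrices in $\Int{n}$.
\end{corollary}

\begin{proof}
Recall that $m=\asc(x)+1$.
If $m\le\frac23(n-1)$, then Lemma \ref{lem:even} gives $\len(A)\le m/2+1\le(n+2)/3$.
If $m\ge\frac89n+5$, then $R-1\ge\frac49(n+2)$, and \eqref{eq:two} gives $2k\le\frac23(n+2)$.

Hwang, Jin and Schlosser \cite{HJS} proved a central limit theorem for the dimension of a uniformly random $A\in\Int{n}$.
It implies that $\mdim(A)/n$ tends to $6/\pi^2$ in probability.
Since $6/\pi^2<2/3$, the last statement follows.
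\end{proof}

\section{Two problems that remain}\label{sec:Q}
We close with the exact forms of the two conjectures.

\begin{question}
Is $\alpha(n)=2^{n-1}+\lfloor(n-1)/2\rfloor$ for all $n$?
\end{question}

By Lemma \ref{lem:equiv}, a positive answer would determine $\chi_h$ for every $h$.
Our construction leaves unused almost all sets that contain $J$, so it cannot give equality.
It would already be interesting to know whether $\alpha(n)\ge2^{n-1}$, as this would give $\chi_h\le1+\lceil\log_2h\rceil$ without exceptions.

\begin{question}
Is $\len(A)\le(n+2)/3$ for the matrices in the range left open by Corollary \ref{cor:range}?
\end{question}

The proof of Lemma \ref{lem:count} benefits from unused classes in only one submatrix at a time.
Can the unused classes of several nested submatrices be exploited in a single drawing?

\end{document}
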